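# Asymptotically optimal lower bounds on genuine-multipartite-entanglement concurrence near Dicke states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive lower bounds on genuine-multipartite-entanglement (GME) concurrence from the populations of the sectors of largest total spin. They detect any $N$-qubit Dicke state in white noise down to visibility $(1+o(1))N^2/2^N$, uniformly in the number of excitations. A biseparable decomposition shows that this is the true threshold, including the leading constant. At half filling, the gain over the earlier analytic criteria is exponential in $N$. We also determine the GME-concurrence of noisy Dicke states at every visibility, up to an exponentially small error.

## I. Introduction

GME-concurrence [1] measures the entanglement that is shared by all the parties of a system. It is defined by a convex roof and is known exactly only for special families, such as X-states [2]. Chen, Ma, Chen and Severini [3] bounded it from below using density-matrix elements. Their first two bounds quantify the W-state criterion of Ref. [4] and the two-excitation Dicke criterion of Ref. [5]. Wu *et al.* [6] treated any number of excitations.

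The usual benchmark for these results is
$$\rho_p=p|D_k\rangle\langle D_k|+(1-p)\frac{I}{2^N}\ \propto\ I+T|D_k\rangle\langle D_k|,\qquad T=\frac{2^Np}{1-p},\tag{1}$$
where $|D_k\rangle$ is the $N$-qubit Dicke state with $k$ excitations. For $k\le N/2$, the criteria above require $T>(2N-2k-1)\binom Nk$.

PPT mixtures [7] give stronger tests. They have been evaluated numerically up to ten qubits [8], and Bergmann and Gühne [9] derived from them analytic witnesses for all $N$ and $k$. These witnesses still require $T>\binom Nk-2$ (see Example 3). Other constructions use collective spin operators [10], bipartite witnesses [11], or Schur–Weyl projectors [12]. To our knowledge, neither a threshold polynomial in $N$ for all $k$ nor a matching biseparable decomposition has been obtained.

Here we show that the threshold is $T=N^2+O(N^{3/2})$ for every $k$. The starting point is a classical identity between transvectants of binary forms, in the form given by Abdesselam and Chipalkatti [13]. We turn it into a concurrence inequality whose coefficients can be made independent of the bipartition.

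Section II fixes the notation and Section III gives the identity. Section IV states and proves the bounds. Examples and conclusions follow in Sections V and VI. Two longer arguments are placed in the appendices.

## II. GME-concurrence

We use the normalization of Ref. [3]. For a vector $\psi$, not necessarily normalized, and a nonempty proper subset $\gamma$ of the parties, let
$$C_\gamma(\psi)^2=\|\psi\|^4-\mathrm{Tr}\,\rho_\gamma^2=2\|\mathcal A_\gamma\,\psi\otimes\psi\|^2 .$$
Here $\rho_\gamma$ is the reduction of $|\psi\rangle\langle\psi|$, and $\mathcal A_\gamma$ antisymmetrizes the two copies of $\gamma$. Then
$$C_{GME}(\rho)=\min\sum_i\min_\gamma C_\gamma(\psi_i),$$
where the first minimum is over decompositions $\rho=\sum_i|\psi_i\rangle\langle\psi_i|$. Two properties follow from the definitions.

**P1.** Projections that are local with respect to $\gamma|\bar\gamma$ do not increase $C_\gamma$, because their two-fold copies commute with $\mathcal A_\gamma$.

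**P2.** Let $\mathcal E$ be convex and homogeneous of degree one. If $C_\gamma(\psi)\ge\mathcal E(|\psi\rangle\langle\psi|)$ for all $\psi$ and $\gamma$, then $C_{GME}(\rho)\ge\mathcal E(\rho)$.

We consider $N\ge3$ qubits. By P1, the bounds also apply to qudits, after projecting each party onto any two-dimensional subspace.

Let $\Pi_{r,n}$ project onto total spin $N/2-r$ and $n$ excitations. For $r\le n\le N-r$, its range is an irreducible representation of the permutation group of dimension $d_r=\binom Nr-\binom N{r-1}$, and different $r$ give inequivalent representations. In particular, $d_0=1$, $d_1=N-1$ and $d_2=N(N-3)/2$. We set
$$p_{r,n}=\mathrm{Tr}(\rho\,\Pi_{r,n}),\qquad P_R=\sum_{r\le R}\sum_n\Pi_{r,n}.$$
The populations $p_{r,n}$ are permutation invariant, so $O(N^2)$ local measurement settings determine them [14].

Throughout, $1\le k\le N-1$, $l=N-k$ and $\sigma^2=kl/N$. Thus $2/3\le\sigma^2\le N/4$. All constants implied by $O(\cdot)$ are absolute.

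## III. A two-copy identity for total-spin amplitudes

For integers $|j|\le\min(k,l)$, define
$$\beta_j=\frac{\sqrt{\binom N{k+j}\binom N{k-j}}}{\binom Nk},\qquad \omega_j=\frac{\sqrt{\binom{N-2}{k+j-1}\binom{N-2}{k-j-1}}}{\binom{N-2}{k-1}},\qquad \mu_j=\beta_j\Big(1-\frac{(2N-1)j^2}{kl}\Big),$$
$$\lambda_j=\frac{\beta_j}{kl}\sqrt{(k-j)(l+j)}\,\big[l-k+2(N-1)j\big],$$
$$\nu_j=\frac{\beta_j}{kl}\sqrt{\frac{2N(k-j)(k-j-1)(l+j)(l+j-1)}{N-3}},$$
with $\nu_j=0$ when $N=3$. Direct substitution gives
$$\lambda_0^2d_1+\nu_0^2d_2=\frac{(N-1)(l-k)^2+N^2(k-1)(l-1)}{kl}=(N-2)^2.\tag{2}$$

These coefficients decay quickly with $j$. We have
$$\beta_j^2=\prod_{i=0}^{|j|-1}\frac{k-i}{k+i+1}\cdot\frac{l-i}{l+i+1},$$
and the same formula holds for $\omega_j^2$ with $k-1,l-1$ in place of $k,l$. The inequality $(1-y)/(1+y)\le e^{-2y}$ then gives $\beta_j,\omega_j\le e^{-j^2/3\sigma^2}$. Since $(k-j)(l+j)\le2kl$, we also have
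$$|\mu_j|\le(1+2j^2/\sigma^2)\beta_j,\qquad |\lambda_j|\le\sqrt{2N}\,(1+2|j|)\beta_j/\sigma,\qquad \nu_j\le6\beta_j .$$
Consequently,
$$|\mu_j|,\ \omega_j,\ \nu_j,\ |\lambda_j|/\sqrt N\ \text{ are }O(1),\text{ and their sums over }j\text{ are }O(\sigma).\tag{3}$$

Now fix a bipartition with $|\gamma|=a$ and $b=N-a$. Define $\vartheta$ by
$$\cos\vartheta=\frac{b-a}{N-2}\sqrt{\frac{N-1}{ab}},\qquad \sin\vartheta=\frac N{N-2}\sqrt{\frac{(a-1)(b-1)}{ab}}.$$
The two squares add up to one, so $\vartheta$ is well defined.

Consider three vectors $U_n,V_n,H_n$ supported on the bit strings $s$ of weight $n$. Their amplitudes are, respectively, $1$, the average of $s_i-s_m$, and the average of $(s_i-s_m)(s_{i'}-s_{m'})$. The averages run over distinct $i,i'\in\gamma$ and distinct $m,m'\in\bar\gamma$. The vector $H_n$ is absent if $\min(a,b)=1$.

These vectors are averages of products of $r=0,1,2$ singlets with a symmetric state. They therefore lie in the ranges of $\Pi_{0,n},\Pi_{1,n},\Pi_{2,n}$. Their squared norms are
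$$\binom Nn,\qquad\frac N{ab}\binom{N-2}{n-1},\qquad\frac{2(N-1)(N-2)}{a(a-1)b(b-1)}\binom{N-4}{n-2}.\tag{4}$$
To see this, compute directly for $n=r$ and apply $J_+^{\,n-r}/(n-r)!$, where $J_+$ is the collective raising operator. This multiplies the squared norm by $\binom{N-2r}{n-r}$.

Let $\alpha_{r,n}$ be the overlap of $\psi$ with the corresponding normalized vector, or zero if that vector is absent or vanishes. Then $|\alpha_{r,n}|^2\le p_{r,n}(\psi)$.

**Lemma 1.** *Let*
$$Z=\sum_j\Big[\mu_j\alpha_{0,k+j}\alpha_{0,k-j}-\omega_j\alpha_{1,k+j}\alpha_{1,k-j}+\alpha_{0,k+j}\big(\lambda_j\cos\vartheta\,\alpha_{1,k-j}+\nu_j\sin\vartheta\,\alpha_{2,k-j}\big)\Big].$$
*Then*
$$C_\gamma(\psi)\ge\frac{\sqrt{2ab}}N\,\frac{\binom{N-2}{k-1}}{\sqrt{\binom{2N-4}{2k-2}}}\;|Z| .$$

*Proof.* Let $\phi$ be the projection of $\psi$ onto $\mathrm{Sym}^a\otimes\mathrm{Sym}^b$, and let $\phi_{im}$ be its components in the two Dicke bases. Put
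$$\Phi(x,y)=\sum_{i,m}\sqrt{\tbinom ai\tbinom bm}\,\phi_{im}x^iy^m .$$
On the diagonal $y=x$, define the polynomials
$$u=\Phi,\qquad v=\frac{\Phi_x}a-\frac{\Phi_y}b,\qquad h=\frac{\Phi_{xx}}{a(a-1)}-\frac{2\Phi_{xy}}{ab}+\frac{\Phi_{yy}}{b(b-1)},$$
with $h=0$ if $\min(a,b)=1$. Their coefficients at $x^n$, $x^{n-1}$ and $x^{n-2}$ are $u_n=\langle U_n|\psi\rangle$, $v_n=\langle V_n|\psi\rangle$ and $h_n=\langle H_n|\psi\rangle$, respectively.

By the chain rule, on the diagonal,
$$\frac{\Phi_x}a=\frac{u'+bv}N,\qquad\frac{\Phi_y}b=\frac{u'-av}N,\qquad\frac{\Phi_{xy}}{ab}=\frac{u''}{N(N-1)}+\frac{(b-a)v'}{N(N-2)}-\frac{(a-1)(b-1)h}{(N-1)(N-2)}.$$
Hence $G=(\Phi\Phi_{xy}-\Phi_x\Phi_y)|_{y=x}$ satisfies
$$\frac G{ab}=\frac{uu''}{N(N-1)}-\frac{u'^2}{N^2}+\frac{ab\,v^2}{N^2}+\frac{b-a}N\Big(\frac{uv'}{N-2}-\frac{u'v}N\Big)-\frac{(a-1)(b-1)\,uh}{(N-1)(N-2)}.\tag{5}$$
For product vectors $G=0$, and Eq. (5) is the weight-two syzygy of Ref. [13].

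The coefficient of $x^{2k-2}$ on the right of Eq. (5) is
$$\sum_j\Big[\frac{(2N-1)j^2-kl}{N^2(N-1)}u_{k+j}u_{k-j}+\frac{ab}{N^2}v_{k+j}v_{k-j}-\frac{(b-a)[l-k+2(N-1)j]}{N^2(N-2)}u_{k+j}v_{k-j}-\frac{(a-1)(b-1)}{(N-1)(N-2)}u_{k+j}h_{k-j}\Big].$$
After inserting the norms (4), this equals $-\binom{N-2}{k-1}Z/N$.

On the other hand, the coefficient of $x^{2k-2}$ in $G$ is
$$\sum(i'-i)(m'-m)\sqrt{\tbinom ai\tbinom a{i'}\tbinom bm\tbinom b{m'}}\;(\phi_{im}\phi_{i'm'}-\phi_{im'}\phi_{i'm}),$$
where the sum is over $i<i'$ and $m<m'$ with $i+i'+m+m'=2k$. The squared moduli of all the $2\times2$ minors add up to $C_\gamma(\phi)^2/2$. Moreover,
$$\sum_{i<i'}(i'-i)^2\tbinom ai\tbinom a{i'}z^{i+i'}=az(1+z)^{2a-2},$$
so the squared weights add up to $ab\binom{2N-4}{2k-2}$. The Cauchy–Schwarz inequality and P1 give the claim. ∎

## IV. Lower bounds

### A. Statement of the results

Write
$$\Gamma_k=\frac{\sqrt{2(N-1)}}N\,\frac{\binom{N-2}{k-1}}{\sqrt{\binom{2N-4}{2k-2}}}.$$
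The following three bounds hold for every state $\rho$. No symmetry of $\rho$ is assumed.

**Bound 1 (W states).** $C_{GME}(\rho)\ge\Gamma_1\mathcal E_1(\rho)$, where $\Gamma_1=\sqrt{2(N-1)}/N$ and
$$\mathcal E_1=p_{0,1}-p_{1,1}-\frac{N-2}{\sqrt{N-1}}\sqrt{p_{0,1}p_{1,1}}-\sqrt{\frac{p_{0,0}}{N-1}}\Big[\sqrt{2Np_{0,2}}+\sqrt{(N-2)(Np_{1,2}+2p_{2,2})}\Big].$$

**Bound 2 (Dicke states).** $C_{GME}(\rho)\ge\Gamma_k\mathcal E_k(\rho)$, where
$$\mathcal E_k=p_{0,k}-\sum_{j\ne0}|\mu_j|\sqrt{p_{0,k+j}\,p_{0,k-j}}-\sum_j\omega_j\sqrt{p_{1,k+j}\,p_{1,k-j}}-\sum_j\sqrt{p_{0,k+j}\big(\lambda_j^2p_{1,k-j}+\nu_j^2p_{2,k-j}\big)}.$$

Bound 1 is an equality for the pure W state. For general $k$, the prefactor $\Gamma_k$ is not tight. The next bound has the exact prefactor, at the cost of involving a larger, but fixed, number of total-spin values.

**Bound 3.** There are absolute constants $R$ and $K$ such that, with $F=p_{0,k}$ and $Q=\mathrm{Tr}(\rho P_R)-F$,
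$$C_{GME}(\rho)\ge C_{GME}(D_k)\,F-K\sqrt{NFQ}.$$

To state the optimality of the bounds, let $T_{N,k}$ be the largest $T$ for which the state (1) is biseparable. Put $\tau=T+1$ and
$$S=\sum_{j\ne0}|\mu_j|+d_1\sum_j\omega_j+\sum_{j\ne0}\sqrt{\lambda_j^2d_1+\nu_j^2d_2}.$$

**Theorem.** *(a) For all $N$ and $k$,*
$$N^2-O(N)\ \le\ T_{N,k}\ \le\ T^+_{N,k}:=\tfrac14\Big[N-2+\sqrt{(N-2)^2+4S}\Big]^2-1\ \le\ N^2+O(N\sigma).$$
*In particular, the critical visibility for GME is $(1+O(N^{-1/2}))\,N^2/2^N$, uniformly in $k$.*

*(b) Uniformly in $p$ and $k$,*
$$0\le p\,C_{GME}(D_k)-C_{GME}(\rho_p)\le O\big(N^{R/2+1}2^{-N/2}\big).$$

*(c) For $k=1$ and $p<1$, let $C_*=\Gamma_1(1-p)2^{-N}\max\{0,(\sqrt\tau+1)(\sqrt\tau-N+1)\}$. Then*
$$C_*-2\sqrt N\,2^{-N}\le C_{GME}(\rho_p)\le C_* .$$

### B. Proof

#### 1. Bounds 1 and 2

Since $\mu_0=1$, the leading term of $Z$ is $\alpha_{0,k}^2$, whose modulus is $p_{0,k}$. For every $j$,
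$$|\lambda_j\cos\vartheta\,\alpha_{1,k-j}+\nu_j\sin\vartheta\,\alpha_{2,k-j}|\le\sqrt{\lambda_j^2p_{1,k-j}+\nu_j^2p_{2,k-j}},$$
and the right side does not depend on the bipartition. Thus $|Z|\ge\mathcal E_k(|\psi\rangle\langle\psi|)$.

Since $ab\ge N-1$, Lemma 1 gives $C_\gamma(\psi)\ge\Gamma_k\mathcal E_k(|\psi\rangle\langle\psi|)$ for every $\gamma$. The geometric mean of two nonnegative linear functions is concave, so $\mathcal E_k$ is convex. Property P2 now proves Bound 2.

Bound 1 is the case $k=1$. Besides $\mu_0=\omega_0=1$, the only nonzero coefficients are
$$\mu_{\pm1}^2=\frac N{2(N-1)},\qquad\lambda_0^2=\frac{(N-2)^2}{N-1},\qquad\lambda_{-1}^2=\frac{N(N-2)}{N-1},\qquad\nu_{-1}^2=\frac{2(N-2)}{N-1}.$$
For $N=3$ the last one is immaterial, because $p_{2,2}=0$. ∎

#### 2. Bound 3

Put $q=k/N$ and $s=\sqrt{q(1-q)}\le1/2$. The cut with a single qubit shows that $C_{GME}(D_k)\le\sqrt2\,s$.

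Let $B_n(i)=\binom niq^i(1-q)^{n-i}$. We use the standard fact that $\max_iB_n(i)$ lies within absolute factors of $1/(1+s\sqrt n)$. For $n=N$ the maximum is attained at $i=k$. Therefore, for $b\ge N/2$,
$$\max_iB_b(i)\le\kappa B_N(k)\tag{6}$$
with an absolute constant $\kappa$.

The following lemma, proved in Appendix A, limits how well a product vector can imitate $D_k$ in the sectors of largest spin.

**Lemma 2.** *There is an absolute constant $0<c\le1$ with the following property. Let $3\le a\le b$, and let $\pi\in\mathrm{Sym}^a\otimes\mathrm{Sym}^b$ be a product vector. Put $\Delta=\|P_3\pi-D_k\|$ and $L=\max(1,\|\pi\|)$. Then*
$$\Delta\ge c/\sqrt N\qquad\text{and}\qquad\Delta\ge c\,\min(s\sqrt a,\,L^{-1/2}).$$

Take $K=\max(5,2/c)$ and $R\ge3$. By P2 it suffices to treat a vector $\psi$ and a cut with $a\le b$. If $Q\ge c^2F/(4N)$, the bound is nonpositive and there is nothing to prove.

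Otherwise, rescale $\psi$ so that $\langle D_k|\psi\rangle=1$. Then $\epsilon=\sqrt Q<c/(2\sqrt N)$. The projection onto $\mathrm{Sym}^a\otimes\mathrm{Sym}^b$ commutes with $P_R$ and fixes $D_k$. The projected vector $\phi$ therefore satisfies $\langle D_k|\phi\rangle=1$ and $\|P_R\phi-D_k\|\le\epsilon$. By P1, it is enough to bound $C_\gamma(\phi)$.

**Case 1: $a\le R$.** Only sectors with $r\le a$ occur, so $\|\phi-D_k\|\le\epsilon$. Hence
$$C_\gamma(\phi)\ge C_\gamma(D_k)-\sqrt2\,\|\phi\otimes\phi-D_k\otimes D_k\|\ge C_{GME}(D_k)-5\epsilon .$$

**Case 2: $a>R$.** Let $\pi$ be the leading Schmidt term of $\phi$, and let $\delta=\|\phi-\pi\|$. Then
$$C_\gamma(\phi)^2\ge\|\phi\|^4-\|\pi\|^2\|\phi\|^2=\delta^2\|\phi\|^2,$$
so $C_\gamma(\phi)\ge\delta L$. If $\delta\ge3/4$, this already exceeds $\sqrt2\,s$.

Suppose that $\delta<3/4$. We have $\Delta\le\delta+\epsilon$. The first part of Lemma 2 gives $\epsilon\le\Delta/2$, and so $\delta\ge\Delta/2$. The second part then gives
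$$C_\gamma(\phi)\ge\tfrac c2\min(s\sqrt a,\sqrt L).$$

Also, $|\langle D_k|\pi\rangle|\ge1/4$. By Eq. (6), the largest squared Schmidt coefficient of $D_k$ is
$$\max_i\frac{B_a(i)B_b(k-i)}{B_N(k)}=O\Big(\frac1{s\sqrt a}\Big).$$
It follows that $L^2\ge c's\sqrt a$, and hence $C_\gamma(\phi)\ge c''s\,a^{1/8}$, with absolute constants $c',c''>0$. For a sufficiently large absolute $R$, this is at least $\sqrt2\,s\ge C_{GME}(D_k)$. ∎

#### 3. The theorem

(a) The operator $I+T|D_k\rangle\langle D_k|$ has $p_{0,k}=\tau$, and $p_{r,n}=d_r$ in every other sector. By Eq. (2),
$$\mathcal E_k=\tau-(N-2)\sqrt\tau-S.\tag{7}$$
This is positive exactly when $T>T^+_{N,k}$. At the zero of (7), the arithmetic–geometric mean inequality gives $\tau\le(N-2)^2+2S$. By Eq. (3), $S=O(N\sigma)$. The lower bound on $T_{N,k}$ is proved in Appendix B.

(b) Convexity gives $C_{GME}(\rho_p)\le p\,C_{GME}(D_k)$. For the other direction, apply Bound 3 with $p\le F\le1$ and
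$$Q\le2^{-N}\mathrm{Tr}P_R\le(N+1)N^R2^{-N}.$$

(c) For $k=1$ we have $S=N-1+\sqrt{2N(N-1)}$. Equation (7) becomes
$$\mathcal E_1=(\sqrt\tau+1)(\sqrt\tau-N+1)-\sqrt{2N(N-1)}.$$
This gives the lower bound, because $\Gamma_1\sqrt{2N(N-1)}\le2\sqrt N$.

For the upper bound, first let $\sqrt\tau\ge N-1$. Take
$$\chi=\frac{\sqrt\tau-N+1}{\sqrt N}\,|1\rangle|0\cdots0\rangle+\sqrt{\frac{N-1}N}\,(\sqrt\tau+1)\,|0\rangle|W_{N-1}\rangle .$$
This vector has $p_{0,1}=\tau$ and $p_{1,1}=N-1$. By Schur's lemma, its average over permutations is $\tau\Pi_{0,1}+\Pi_{1,1}$. The rest of $I+T|D_1\rangle\langle D_1|$ is diagonal, and hence separable. Finally,
$$C_{\{1\}}(\chi)=\Gamma_1(\sqrt\tau+1)(\sqrt\tau-N+1),$$
which proves the upper bound. At $\sqrt\tau=N-1$ the state is thus biseparable, and it remains so for smaller $\tau$ by convexity. ∎

## V. Examples

**Example 1.** For the noisy W state, Bound 1 detects GME when
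$$T>\tfrac14\Big[N-2+\sqrt{N^2+4\sqrt{2N(N-1)}}\Big]^2-1 .$$
For $N=3,4,5$, the right side is approximately $7.35$, $14.87$ and $24.46$. The first bound of Ref. [3] requires $T>N(2N-3)$, that is, $9$, $20$ and $35$.

The improvement is strict for every $N$. Indeed, at $T=N(2N-3)$ we have $\tau<2N(N-1)$, so (7) exceeds $(N-1)\big[2(N-1)-\sqrt{2N(N-1)}\big]>0$.

For $N=3$, the tolerated noise fraction is $0.521$. This agrees with the PPT-mixture value [7], which is exact for this state [8]. For large $N$, the closed-form W witness of Ref. [9] requires $T\sim(1+1/\sqrt2)N^2$, whereas the true threshold is $T\sim N^2$.

**Example 2.** At half filling, evaluating the finite sum $S$ gives the following thresholds for $T$.

| $(N,k)$ | Bound 2 | Refs. [5,6] |
|---|---|---|
| $(4,2)$ | $24$ | $18$ |
| $(6,3)$ | $67.4$ | $100$ |
| $(10,5)$ | $205.2$ | $2268$ |
| $(N,N/2)$ | $N^2+O(N^{3/2})$ | $(N-1)\binom N{N/2}$ |

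The older criterion is better for four qubits. For large $N$, Bound 2 is better by an exponential factor. For $k=2$, it replaces the threshold $(2N-5)\binom N2\sim N^3$ of the second bound of Ref. [3] by $N^2+O(N)$.

**Example 3.** Consider any witness $\sum_nw_n\Pi_n-|D_k\rangle\langle D_k|$, where $\Pi_n$ projects onto $n$ excitations and $k\le l$. This family contains the projector witness and all the Dicke witnesses of Ref. [9].

Positivity on computational basis states forces $w_n\ge0$. Positivity on $|0\rangle|D_k^{N-1}\rangle$ forces $w_k\ge l/N$. Detection of the state (1) requires $T(1-w_k)>w_k\binom Nk-1$, and therefore
$$T>\frac{l\binom Nk-N}k\ge\binom Nk-2 .$$
For $2\le k\le N/2$ this is at least of order $N^3$, and for $k$ proportional to $N$ it is exponential. No witness of this form can reach the threshold of Bound 2 for large $N$.

## VI. Conclusions

Three values of the total spin suffice to locate the white-noise threshold of every Dicke state to leading order. The critical visibility is asymptotically $N^2/2^N$, whatever the number of excitations, so no criterion can improve the leading term. A fixed larger number of spin values determines the GME-concurrence of these states up to an exponentially small error.

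Bounds 1 and 2 are fully explicit. The constants in Bound 3 have not been optimized, and that bound is meant as an asymptotic statement. The second-order term of $T_{N,k}$ remains open. Although polynomially many settings suffice, resolving exponentially small populations still takes exponentially many experimental runs.

## Appendix A: Proof of Lemma 2

*First inequality.* We may assume $\Delta\le1/2$. Then $1/2\le\sqrt{p_{0,k}(\pi)}\le3/2$, and the other populations with $r\le2$ add up to at most $\Delta^2$. Since $\pi$ is a product vector, Bound 2 gives $\mathcal E_k(|\pi\rangle\langle\pi|)\le0$. By Eq. (3) and the Cauchy–Schwarz inequality,
$$1/4\le O(\sqrt N)(\Delta+\Delta^2),$$
as required.

*Second inequality.* Define the one-qubit bases
$$e_\eta=\sqrt{1-q}\,|0\rangle+\sqrt q\,e^{i\eta}|1\rangle,\qquad e_\eta^\perp=\sqrt q\,|0\rangle-\sqrt{1-q}\,e^{i\eta}|1\rangle .$$
Let $|r,\eta\rangle$ be the $a$-qubit Dicke state with $r$ excitations in this basis. For $\chi\in\mathrm{Sym}^a\otimes\mathrm{Sym}^b$, put
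$$\chi_r(\eta)=B_N(k)^{-1/2}\big(\langle r,\eta|\otimes\langle e_\eta|^{\otimes b}\big)|\chi\rangle .$$
The average of $|e_\eta\rangle\langle e_\eta|^{\otimes b}$ over $\eta$ is diagonal in the Dicke basis, with entries $B_b(i)$. Equation (6) therefore gives
$$\int_0^{2\pi}\frac{d\eta}{2\pi}\sum_r|\chi_r(\eta)|^2\le\kappa\|\chi\|^2.\tag{8}$$
The vector $|r,\eta\rangle\otimes e_\eta^{\otimes b}$ has spin projection $N/2-r$ along some axis, so it lies in the range of $P_r$. Thus, for $r\le3$, $\chi_r$ depends only on $P_3\chi$.

For $\chi=D:=D_k$, direct expansion gives
$$|D_r(\eta)|=\sqrt{\tbinom ar}\,\big|\mathbb E[\xi_1\cdots\xi_r]\big| ,$$
where $\xi_i=(q-x_i)/s$ and $x$ is a uniformly random string of weight $k$. From $\sum_i\xi_i=0$, $\mathbb E\xi_i^2=1$ and Eq. (8), we obtain
$$|D_0(\eta)|=1,\qquad D_1(\eta)=0,\qquad|D_2(\eta)|=\frac{\sqrt{\binom a2}}{N-1},\qquad|D_3(\eta)|\le\sqrt\kappa .$$

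Write $\pi=f\otimes g$ with $\|f\|=1$. Then $\pi_r(\eta)=f_r(\eta)g(\eta)$, where $f_r(\eta)=\langle r,\eta|f\rangle$ and $\sum_r|f_r(\eta)|^2=1$. By Eq. (8) and Markov's inequality, there is a set $\Omega$ of angles, of normalized measure at least $3/5$, on which
$$|f_r(\eta)g(\eta)-D_r(\eta)|\le\sqrt{5\kappa}\,\Delta\quad(r\le3),\qquad|g(\eta)|\le\sqrt{5\kappa}\,L.\tag{9}$$

Fix $0<t\le\min(1/2,s\sqrt a)$. The set $\Omega$ meets each of its translates. We can therefore choose $\eta,\eta'\in\Omega$ with $s\sqrt a\,|1-e^{i(\eta'-\eta)}|=t$. Label them so that $|g(\eta)|\le|g(\eta')|$.

We have $e_{\eta'}=\zeta e_\eta+we_\eta^\perp$ with $a|w|^2=t^2$. Up to a phase, $|1,\eta'\rangle=\sum_rA_r|r,\eta\rangle$, where
$$\sum_rA_r\sqrt{\tbinom ar}\,z^r=\sqrt a\,(-\bar w+\bar\zeta z)(\zeta+wz)^{a-1}.$$
Comparing coefficients gives
$$A_r=\sqrt{\tbinom ar/a}\;\zeta^{a-1-r}w^{r-1}(r-t^2).$$
It follows that
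$$|A_0|\ge t(1-t^2),\qquad|A_1|\le1,\qquad|A_2|\le t\sqrt{\frac{2(a-1)}a},\qquad|A_r|\le\frac{r\,t^{r-1}}{\sqrt{r!}}\quad(r\ge3).$$
In particular, $|A_2D_2(\eta)|\le t(a-1)/(N-1)\le t/2$.

Now expand $f_1(\eta')$ in terms of the $f_r(\eta)$. Use Eq. (9) for $r\le3$ and the Cauchy–Schwarz inequality for $r\ge4$. The result is
$$|f_1(\eta')g(\eta)|\ge t/2-O(\Delta+t^2+t^3L).$$
The left side is at most $|f_1(\eta')g(\eta')|\le\sqrt{5\kappa}\,\Delta$.

Take $t=c_1\min(s\sqrt a,L^{-1/2})$, with a small enough absolute constant $c_1$. The terms in $t^2$ and $t^3L$ then contribute at most $t/4$. Hence $t=O(\Delta)$, which is the claim. ∎

## Appendix B: The biseparable decomposition

We prove that $T_{N,k}\ge N^2-O(N)$. We may assume that $k\le l$ and that $N$ is large.

*Reduction.* By Schur's lemma, the permutation average of an operator $X$ supported on $k$ excitations is $\sum_rp_{r,k}(X)\Pi_{r,k}/d_r$. Averaging preserves biseparability.

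For $r\ge1$, the range of $\Pi_{r,k}$ contains the product of a singlet with a state of the other $N-2$ qubits. Hence $\Pi_{r,k}$ is biseparable. The projectors onto $n\ne k$ excitations are diagonal, and so separable.

It therefore suffices to find a biseparable $X$, supported on $k$ excitations, with $p_{r,k}(X)\le d_r$ for all $r\ge1$. Any such $X$ gives $T_{N,k}\ge p_{0,k}(X)-1$. We build $X$ from two product states.

*The first state.* The state $\chi_1=|0\rangle|D_k^{N-1}\rangle$ has $p_{0,k}=l/N$, $p_{1,k}=k/N$, and no other population. For $k=1$, taking it with weight $N(N-1)$ finishes the proof. From now on $k\ge2$.

*The second state.* There are integers $1\le a_0\le N/2$ and $i_0$ with $|Ni_0-a_0k|\le1$. If $\gcd(k,N)>1$, take $a_0=N/\gcd(k,N)$. Otherwise take $a_0\equiv\pm k^{-1}\pmod N$. Since $2\le k\le N/2$, we have $1\le i_0<a_0$ and $a_0k\ge N-1$. Set
$$M=\Big\lceil\frac N{8a_0}\Big\rceil,\qquad a=Ma_0,\qquad i=Mi_0,\qquad e=Ni-ak .$$
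Then
$$N/8\le a\le N/2,\qquad M\le k/7+1,\qquad|e|\le M\le\min(i,a-i).$$
Also $0\le k-i\le b$, because $k-i=(bk-e)/N$ and $|e|<N$.

Let $\chi_2=|D_i^a\rangle|D_{k-i}^b\rangle$, and write $\alpha_r=\alpha_{r,k}(\chi_2)$. Each total spin occurs at most once in $\mathrm{Sym}^a\otimes\mathrm{Sym}^b$, so $p_{r,k}=\alpha_r^2$ for $r\le2$. We now estimate the populations of $\chi_2$.

For $r=1$, we have $v_k=e\,u_k/(ab)$. Equation (4), together with $ak\ge M(N-1)$ and $bl\ge N^2/4$, gives
$$\frac{\alpha_1^2}{\alpha_0^2}=\frac{e^2(N-1)}{abkl}\le\frac{4M}{N^2}.\tag{10}$$

For $r=2$, Lemma 1 gives $Z=0$, that is,
$$\alpha_0^2-\alpha_1^2+\lambda_0\cos\vartheta\,\alpha_0\alpha_1+\nu_0\sin\vartheta\,\alpha_0\alpha_2=0 .$$
Here $\cos^2\vartheta=O(1/N)$, $\lambda_0^2\le N/k$ and $\alpha_1^2/\alpha_0^2=O(k/N^2)$. Hence
$$\frac{\alpha_2^2}{\alpha_0^2}\le\frac{1+O(1/N)}{\nu_0^2}.\tag{11}$$

For $r=0$, the population $\alpha_0^2=\binom ai\binom b{k-i}/\binom Nk$ is a hypergeometric probability. The ratios of its two neighbors to it are
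$$\frac{i(b-k+i)-e}{(i+1)(b-k+i+1)}\qquad\text{and}\qquad\frac{(a-i)(k-i)+e}{(a-i+1)(k-i+1)} .$$
Both are at most one, because $|e|\le\min(i,a-i)$. The distribution is log-concave, so $i$ is a mode. Its variance is at most $N/4$, and Chebyshev's inequality gives
$$\alpha_0^2\ge\frac1{4\sqrt N}.\tag{12}$$

*The mixture.* Take $\chi_2$ with weight $m_2/\alpha_0^2$, where
$$m_2=(1-K'/N)\,\nu_0^2d_2\le N^2$$
and $K'$ is a sufficiently large absolute constant. This contributes $m_2$ to $p_{0,k}$. The other sectors stay within their limits:

- By Eq. (10), the contribution to $r=1$ is at most $4M\le N-1$.
- By Eq. (11), the contribution to $r=2$ is at most $d_2$.
- By Eq. (12), the contribution to any $r\ge3$ is at most $4N^{5/2}$. For large $N$ this is below $d_r$, because $d_3=N(N-1)(N-5)/6$ and $d_r\ge\binom N4/N$ for $4\le r\le N/2$.

Now add $\chi_1$ with weight $(N-1-4M)N/k$, which keeps $p_{1,k}\le d_1$. Since $M=O(k)$ and $l/k\ge\lambda_0^2$, Eq. (2) yields
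$$p_{0,k}(X)=m_2+\frac lk(N-1-4M)\ge\nu_0^2d_2+\lambda_0^2d_1-O(N)=(N-2)^2-O(N).$$
This completes the proof. ∎
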